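\documentclass[10pt,a4paper,oneside,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dif}{\,\mathrm{d}}

\title[Coulomb--Sobolev inequalities by truncation]{Coulomb--Sobolev inequalities and groundstates\\ by a single truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
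We give a short proof of the Coulomb--Sobolev interpolation theorem of Mercuri, Moroz and Van Schaftingen, for all dimensions and exponents. The critical inequality is obtained, with an explicit constant, by applying the identity $X^2+Y^2=2XY+(X-Y)^2$ to a truncation of $\abs{u}^p$ and integrating against the Riesz kernel. No maximal function, covering lemma, fractional calculus or approximation is needed. We also give short proofs of the existence of optimizers and of groundstates of the Schr\"odinger--Poisson--Slater equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation and its energy.}
Let $N\in\N$, $\alpha\in(0,N)$ and $p,q\in[1,\infty)$. Denote by $I_\alpha(x)=A_\alpha\abs{x}^{\alpha-N}$ the Riesz kernel, with the usual normalisation, for which $I_{\alpha/2}*I_{\alpha/2}=I_\alpha$. Mercuri, Moroz and Van Schaftingen \cite{MMVS} developed a variational theory for the Schr\"odinger--Poisson--Slater equation
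\begin{equation}\tag{$\mathcal{SPS}$}\label{sps}
-\Delta u+(I_\alpha*\abs{u}^p)\abs{u}^{p-2}u=\abs{u}^{q-2}u\quad\text{in }\R^N.
\end{equation}
It rests on a bound for the $L^q$--norm $\norm{u}_q$ in terms of the Dirichlet and Coulomb energies
\[
\T(u)=\int_{\R^N}\abs{Du}^2,\qquad
\V(u)=\int_{\R^N}\bigl(I_{\alpha/2}*\abs{u}^p\bigr)^2 .
\]
The \emph{Coulomb--Sobolev space} $E^{\alpha,p}(\R^N)$ consists of the weakly differentiable functions for which both are finite, and its norm is $(\T(u)+\V(u)^{1/p})^{1/2}$. By Tonelli's theorem,
\begin{equation}\label{eqCoulomb}
\V(u)=\int_{\R^N}I_\alpha(h)\int_{\R^N}\abs{u(x)}^p\abs{u(x+h)}^p\dif x\dif h .
\end{equation}

\subsection{The interpolation theorem.}
The \emph{Coulomb--Sobolev critical exponent} is
\[
q_*=2\,\frac{2p+\alpha}{2+\alpha},\qquad\text{that is,}\qquad
\frac1{q_*}=\frac12-\frac{p-1}{\alpha+2p}.
\]
Our main purpose is to give a simpler proof of the following result \cite[theorem 1]{MMVS}.

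\begin{theorem}[Embeddings and interpolation estimates]\label{thmEmbedding}
Let $N\in\N$, $\alpha\in(0,N)$ and $p,q\in[1,\infty)$. There is a continuous embedding $E^{\alpha,p}(\R^N)\subset L^q(\R^N)$ exactly when
\begin{equation}\tag{$\mathcal Q$}\label{Q}
\begin{split}
\text{either}\quad&p(N-2)\le N+\alpha\quad\text{and}\quad\frac12-\frac1N\le\frac1q\le\frac1{q_*},\\
\text{or}\quad&p(N-2)>N+\alpha\quad\text{and}\quad\frac1{q_*}\le\frac1q\le\frac12-\frac1N.
\end{split}
\end{equation}
Under \eqref{Q}, and if $p(N-2)\ne N+\alpha$, some $S=S(N,\alpha,p,q)>0$ satisfies
\begin{equation}\label{eqInterpolation}
S\norm{u}_q\le\T(u)^{\frac\theta2}\,\V(u)^{\frac{1-\theta}{2p}}\qquad\text{for all }u\in E^{\alpha,p}(\R^N),
\end{equation}
where $\theta$ is determined by
\begin{equation}\label{eqTheta}
\frac1q=\theta\Bigl(\frac12-\frac1N\Bigr)+(1-\theta)\frac{N+\alpha}{2Np}.
\end{equation}
Here $\frac{\alpha}{2p+\alpha}\le\theta\le1$, and $\theta<\frac{1+\alpha}{1+\alpha+p}$ when $N=1$. If instead $p(N-2)=N+\alpha$, then some $C=C(N,\alpha)$ satisfies
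\begin{equation}\label{eqDoubleCritical}
\int_{\R^N}\abs{u}^{\frac{2N}{N-2}}\le C\,\T(u)^{\frac{\alpha}{2+\alpha}}\,\V(u)^{\frac2{2+\alpha}}\qquad\text{for all }u\in E^{\alpha,p}(\R^N).
\end{equation}
\end{theorem}

The difficulty lies in the estimate for $q=q_*$. The other exponents follow from it by the classical Gagliardo--Nirenberg inequality, here as in \cite{MMVS}. The case $N=3$, $\alpha=p=2$ goes back to P.-L.\thinspace Lions \cite[(55)]{Lions}; see also Ruiz \cite{Ruiz}. The case $p=2$ is due to Bellazzini, Frank and Visciglia \cite{BFV}, and Lundholm, Nam and Portmann \cite{LNP} derived some instances of it from many--body estimates.

We know of three proofs for general $\alpha$ and $p$. The original one \cite{MMVS} combines the Sobolev representation formula, a pointwise optimization and the Hardy--Littlewood maximal theorem. Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen \cite{BGMMVS} apply a fractional Gagliardo--Nirenberg inequality in $L^r$--spaces to $I_{\alpha/2}*\abs{u}^p$, and then a chain rule. Mallick and Nguyen \cite{MN} use Vitali's covering lemma, a sequence of truncations and the Fefferman--Stein sharp function. The last two works also treat fractional derivatives.

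The proof in section~\ref{sectEmbedding} needs none of this harmonic analysis. For each $h$, we bound the inner integral in \eqref{eqCoulomb} from below by cutting off $\abs{u}$ at a height that depends on $\abs{h}$ and expanding a square. Integration in $h$ then gives the critical estimate, with an explicit constant. All integrands are nonnegative, so the argument applies directly to every $u\in E^{\alpha,p}(\R^N)$, in every dimension.

The ingredients have precedents. Comparing a function with its translates or averages at one fixed scale is a known way to bound Riesz energies from below; see Muratov \cite[lemma B.1]{Muratov} and Kn\"upfer and Muratov \cite[lemma 7.1]{KM}. For $p=1$ our argument is of that kind and is not new. Truncation in Sobolev inequalities originates with Maz'ya (see \cite{BCLS}). A length scale tied to the height of the function is used by Ledoux \cite{Ledoux} and by Cinti and Otto \cite{CO}, and earlier, for Coulomb energies, by Lieb and Oxford \cite{LO}. What we have not found in the literature is the truncation inside \eqref{eqCoulomb}, which lets the Riesz kernel itself perform the integration over heights.

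\subsection{Optimizers and groundstates.}
The same tools shorten the proofs of the two existence results that are built on theorem~\ref{thmEmbedding} \cite[theorems 2 and 3]{MMVS}. Both assume that
\begin{equation}\tag{$\mathcal Q'$}\label{Qopen}
\frac1q\quad\text{lies strictly between}\quad\frac12-\frac1N\quad\text{and}\quad\frac1{q_*}.
\end{equation}

\begin{theorem}[Optimizers]\label{thmOptimizer}
Let $N\in\N$, $\alpha\in(0,N)$ and $p,q\in[1,\infty)$ satisfy \eqref{Qopen}. Then the largest constant $S$ in \eqref{eqInterpolation} is attained by a nonnegative function $u\ne0$.
\end{theorem}

A \emph{groundstate} is an optimizer of \eqref{eqInterpolation} that solves \eqref{sps}.

\begin{theorem}[Groundstates]\label{thmGroundstate}
If in addition $p>1$, then \eqref{sps} has a nonnegative groundstate $u\in E^{\alpha,p}(\R^N)\cap C^2(\R^N)$. It is smooth on $\{u>0\}$, and this set is all of $\R^N$ when $p\ge2$.
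\end{theorem}

Like \cite{BFV,MMVS}, we follow the compactness scheme of Lieb and of Brezis and Lieb \cite{Lieb,BL}. The nonlocal Brezis--Lieb lemma of \cite{MMVS} is replaced by the inequality $(X+Y)^p\ge X^p+Y^p$, and the iteration on integrability exponents by a level set argument in the manner of Stampacchia \cite{Stampacchia}.

\subsection{Questions not addressed.}
We do not revisit the radial embeddings and radial solutions of \cite{MMVS}. We also do not determine the best constant for $q=q_*$, or whether it is attained.

\section{Coulomb--Sobolev inequalities}\label{sectEmbedding}

Integrals without a domain are over $\R^N$, and $c,C$ denote positive constants that may change from line to line.

\subsection{The critical estimate}

\begin{lemma}[Overlap with a translate]\label{lemmaOverlap}
If $v:\R^N\to[0,\infty)$ is weakly differentiable, $Dv\in L^2(\R^N)$ and $h\in\R^N$, then
\[
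\int v^2\le\int v(x)\,v(x+h)\dif x+\frac{\abs{h}^2}{2}\int\abs{Dv}^2 .
\]
\end{lemma}

\begin{proof}
For almost every $x$ we have $v(x+h)-v(x)=\int_0^1Dv(x+\sigma h)\cdot h\dif\sigma$. Squaring and using the Cauchy--Schwarz inequality, we get
\[
v(x)^2+v(x+h)^2\le2\,v(x)\,v(x+h)+\abs{h}^2\int_0^1\abs{Dv(x+\sigma h)}^2\dif\sigma .
\]
It remains to integrate in $x$.
\end{proof}

\begin{proposition}[Critical estimate]\label{propCritical}
Let $N\in\N$, $\alpha\in(0,N)$, $p\ge1$ and $\kappa=A_\alpha\abs{\mathbb S^{N-1}}$. Every $u\in E^{\alpha,p}(\R^N)$ satisfies
\[
\int\abs{u}^{q_*}\le\frac12\,\bigl(p^2\,\T(u)\bigr)^{\frac{\alpha}{2+\alpha}}
\Bigl(\frac{\alpha(2+\alpha)}{\kappa}\,\V(u)\Bigr)^{\frac2{2+\alpha}} .
\]
\end{proposition}

\begin{proof}
Replacing $u$ by $\abs{u}$, we assume that $u\ge0$. Let $\gamma=\frac{2(p-1)}{2+\alpha}$, so that
\begin{equation}\label{eqGamma}
2p-\alpha\gamma=q_*\qquad\text{and}\qquad2p-2-(2+\alpha)\gamma=0 .
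\end{equation}
Fix $\lambda>0$, and for $h\ne0$ put $\Omega_h=\{x:\abs{h}\,u(x)^\gamma<\lambda\}$. Then
\begin{equation}\label{eqKey}
\int_{\Omega_h}u^{2p}\le\int u(x)^p\,u(x+h)^p\dif x+\frac{p^2\abs{h}^2}{2}\int_{\Omega_h}u^{2p-2}\abs{Du}^2 .
\end{equation}
Indeed, if $p>1$ then $\Omega_h=\{u<t\}$ with $t=(\lambda/\abs{h})^{1/\gamma}$, and we apply lemma~\ref{lemmaOverlap} to
\[
v=\min(u,t)^p,\qquad\text{for which}\qquad
u^p\chi_{\Omega_h}\le v\le u^p,\qquad Dv=p\,u^{p-1}\chi_{\Omega_h}Du .
\]
If $p=1$ then, with the convention $u^0=1$, the set $\Omega_h$ is empty or equal to $\R^N$, and we take $v=u$.

Multiply \eqref{eqKey} by $I_\alpha(h)$ and integrate in $h$. For fixed $x$, the condition $x\in\Omega_h$ says that $h$ lies in the ball of radius $\rho=\lambda u(x)^{-\gamma}$, and
\[
\int_{B_\rho}I_\alpha(h)\dif h=\frac{\kappa\rho^\alpha}{\alpha},\qquad
\int_{B_\rho}\abs{h}^2I_\alpha(h)\dif h=\frac{\kappa\rho^{2+\alpha}}{2+\alpha}.
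\]
(When $p>1$, the points where $u=0$ contribute nothing.) By Tonelli's theorem, \eqref{eqCoulomb} and \eqref{eqGamma},
\[
\frac{\kappa\lambda^\alpha}{\alpha}\int u^{q_*}\le\V(u)+\frac{\kappa p^2\lambda^{2+\alpha}}{2(2+\alpha)}\,\T(u).
\]
If $u\ne0$, then $\V(u)>0$, and letting $\lambda\to\infty$ shows that $\T(u)>0$. The choice $\lambda^{2+\alpha}=\frac{\alpha(2+\alpha)\V(u)}{\kappa p^2\T(u)}$ finishes the proof.
\end{proof}

\subsection{The range of exponents and proof of theorem~\ref{thmEmbedding}}
Set
\[
a=\frac12-\frac1N,\qquad b=\frac{N+\alpha}{2Np},\qquad\theta_*=\frac{\alpha}{2p+\alpha}.
\]
Then $1/q_*=\theta_*a+(1-\theta_*)b$, and $b-a$ has the sign of $N+\alpha-p(N-2)$. Hence
\begin{equation}\label{eqRange}
\eqref{Q}\quad\Longleftrightarrow\quad\frac1q=\theta a+(1-\theta)b\quad\text{for some }\theta\in[\theta_*,1].
\end{equation}
Whenever \eqref{eqTheta} holds, we also have
\begin{equation}\label{eqDefect}
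\frac\theta2+\frac{1-\theta}{2p}-\frac1q=\frac{2p+\alpha}{2Np}\,(\theta-\theta_*).
\end{equation}

We use the classical Gagliardo--Nirenberg inequality \cite{Nirenberg} in the following form. If $q,r\in[1,\infty)$, $\mu\in[0,1]$ and $1/q=\mu a+(1-\mu)/r$, then every $u\in L^r(\R^N)$ with $Du\in L^2(\R^N)$ satisfies
\begin{equation}\label{eqGN}
\norm{u}_q\le C\norm{Du}_2^{\mu}\,\norm{u}_r^{1-\mu}.
\end{equation}

\begin{proof}[Proof of theorem~\ref{thmEmbedding}]
\emph{Sufficiency.} Take $\theta$ as in \eqref{eqRange} and write $\theta=\mu+(1-\mu)\theta_*$ with $\mu\in[0,1]$. Proposition~\ref{propCritical} says that $\norm{u}_{q_*}\le C\,\T(u)^{\theta_*/2}\V(u)^{(1-\theta_*)/(2p)}$. Inserting this into \eqref{eqGN} with $r=q_*$ gives \eqref{eqInterpolation}, and hence the embedding, whether or not $a=b$. For $N=1$, the bound $\theta<\frac{1+\alpha}{1+\alpha+p}$ restates $1/q>0$. If $a=b$, then $q_*=\frac{2N}{N-2}$ and proposition~\ref{propCritical} is \eqref{eqDoubleCritical}.

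\emph{Necessity.} As in \cite{Ruiz,MMVS}, we test on distant bumps. Fix $\varphi\in C_c^\infty(\R^N)\setminus\{0\}$, and let $\varphi_n$ be a sum of $n$ translates of $\varphi$ with disjoint supports. Since $I_\alpha$ vanishes at infinity, by \eqref{eqCoulomb} we can place them so far apart that $\V(\varphi_n)\le2n\V(\varphi)$. The embedding, applied to $\varphi_n(\lambda^{-1/N}\cdot)$, gives
\begin{equation}\label{eqBumps}
(n\lambda)^{\frac1q}\le C\bigl(n^{\frac12}\lambda^a+n^{\frac1{2p}}\lambda^b\bigr)\qquad\text{for all }n\ge1\text{ and }\lambda>0 .
\end{equation}
Taking $n=1$ and letting $\lambda\to0$ and $\lambda\to\infty$, we find that $1/q=\theta a+(1-\theta)b$ for some $\theta\in[0,1]$. If $a=b$, this is \eqref{Q}. Otherwise, choose $\lambda$ so that the two terms on the right of \eqref{eqBumps} are equal. Each then equals their geometric mean with weights $\theta$ and $1-\theta$, so $\lambda$ cancels and
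\[
n^{\frac1q}\le2C\,n^{\frac\theta2+\frac{1-\theta}{2p}}.
\]
Letting $n\to\infty$, we obtain $\theta\ge\theta_*$ from \eqref{eqDefect}, and \eqref{Q} follows from \eqref{eqRange}.
\end{proof}

\section{Optimizers and groundstates}

In this section \eqref{Qopen} holds, which means that $a\ne b$ and $\theta_*<\theta<1$. Let $S$ be the largest constant in \eqref{eqInterpolation}, and put
\[
\frac1s=\frac\theta2+\frac{1-\theta}{2p},\qquad\tau=\frac{s\theta}{2}\in(0,1),\qquad\F=\tau\T+(1-\tau)\V .
\]
We have $2\le s<q$ by \eqref{eqDefect}. By \eqref{eqInterpolation} and Young's inequality,
\begin{equation}\label{eqAdditive}
(S\norm{v}_q)^s\le\T(v)^\tau\V(v)^{1-\tau}\le\F(v)\qquad\text{for all }v\in E^{\alpha,p}(\R^N).
\end{equation}

\subsection{Minimizing sequences and proof of theorem~\ref{thmOptimizer}}

\begin{proof}[Proof of theorem~\ref{thmOptimizer}]
The substitution $v\mapsto k\abs{v(\lambda^{-1/N}\cdot)}$, with $k,\lambda>0$, multiplies $\norm{v}_q$, $\T(v)^{1/2}$ and $\V(v)^{1/(2p)}$ by $k\lambda^{1/q}$, $k\lambda^a$ and $k\lambda^b$. Since $a\ne b$, there are therefore functions $u_n\ge0$ with $\T(u_n)=\V(u_n)=1$ and $S\norm{u_n}_q\to1$.

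\setcounter{claim}{0}
\begin{claim}
After translations and along a subsequence, $u_n\to u$ almost everywhere and $Du_n\rightharpoonup Du$ in $L^2(\R^N)$, where $u\in E^{\alpha,p}(\R^N)\setminus\{0\}$.
\end{claim}

\begin{proofclaim}
We begin as in the $pqr$ lemma of \cite{FLL}. By theorem~\ref{thmEmbedding}, the sequence is bounded in $L^{q_1}\cap L^{q_2}$ for some $q_1<q<q_2$. For each $\varepsilon>0$ there are $\delta,C>0$ such that
\[
t^q\le\varepsilon(t^{q_1}+t^{q_2})+C(t-\delta)_+^2\qquad\text{for all }t\ge0 .
\]
Fix $\varepsilon$ small. Then $v_n=(u_n-\delta)_+$ satisfies $\int v_n^2\ge r^2$ for some $r>0$ and all large $n$. Moreover $\T(v_n)\le1$ and $\int v_n\le\delta^{1-q}\int u_n^q\le C$. Averaging lemma~\ref{lemmaOverlap} over $h\in B_r$ gives
\[
\frac{r^2}{2}\le\int v_n(x)\Bigl(\fint_{B_r(x)}v_n\Bigr)\dif x\le C\sup_{x\in\R^N}\fint_{B_r(x)}u_n .
\]
After translations, $\int_{B_r}u_n\ge c$. The sequence is bounded in $H^1_\loc(\R^N)$, so by Rellich's theorem a subsequence converges in $L^1_\loc(\R^N)$ and almost everywhere to some $u\ne0$, with $Du_n\rightharpoonup Du$ in $L^2(\R^N)$. Fatou's lemma in \eqref{eqCoulomb} gives $\V(u)\le1$.
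\end{proofclaim}

\begin{claim}
The functions $w_n=(u_n-u)_+$ satisfy
\[
\F(u_n)\ge\F(u)+\F(w_n)+o(1)\qquad\text{and}\qquad
\norm{u_n}_q^q=\norm{u}_q^q+\norm{w_n}_q^q+o(1).
\]
\end{claim}

\begin{proofclaim}
Since $u_n=\min(u_n,u)+w_n$, we have $u_n^p\ge\min(u_n,u)^p+w_n^p$. By \eqref{eqCoulomb} and dominated convergence,
\[
\V(u_n)\ge\V(\min(u_n,u))+\V(w_n)=\V(u)+\V(w_n)+o(1).
\]
Weak convergence gives $\T(u_n)=\T(u)+\T(u_n-u)+o(1)$, and $\T(u_n-u)\ge\T(w_n)$. Finally, $(u_n)$ is bounded in $L^q$ and converges almost everywhere, so the classical Brezis--Lieb lemma \cite{BL} gives $\norm{u_n}_q^q=\norm{u}_q^q+\norm{u_n-u}_q^q+o(1)$. The negative part of $u_n-u$ is dominated by $u$ and thus tends to $0$ in $L^q$.
\end{proofclaim}

Let $m=(S\norm{u}_q)^q\in(0,1]$. Then $(S\norm{w_n}_q)^q\to1-m$, and the second claim and \eqref{eqAdditive} yield
\[
1\ge\F(u)+(1-m)^{s/q}\ge m^{s/q}+(1-m)^{s/q}.
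\]
As $s<q$ and $m>0$, this forces $m=1$ and $\F(u)=1$. Both inequalities in \eqref{eqAdditive} are therefore equalities for $v=u$.
\end{proof}

\subsection{Regularity and proof of theorem~\ref{thmGroundstate}}

\begin{proof}[Proof of theorem~\ref{thmGroundstate}]
The function $u$ just constructed minimizes $\F(v)-(S\norm{v}_q)^s$ on $E^{\alpha,p}(\R^N)$. We may differentiate in any direction $\varphi\in E^{\alpha,p}(\R^N)$ by dominated convergence, because $p>1$ and $u+\abs{\varphi}\in E^{\alpha,p}(\R^N)\subset L^q(\R^N)$. This gives
\begin{equation}\label{eqWeak}
\int Du\cdot D\varphi+c_1\int(I_\alpha*u^p)\,u^{p-1}\varphi=c_2\int u^{q-1}\varphi
\end{equation}
with $c_1,c_2>0$. Writing $u=k\tilde u(\lambda\,\cdot)$ gives the same equation for $\tilde u$, with coefficients $c_1k^{2p-2}\lambda^{-2-\alpha}$ and $c_2k^{q-2}\lambda^{-2}$. Since $q\ne q_*$, both can be made equal to $1$. Rescaling preserves optimizers, so we assume that $c_1=c_2=1$.

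\setcounter{claim}{0}
\begin{claim}
The function $u$ is bounded.
\end{claim}

\begin{proofclaim}
For $t>0$, let $w=(u-t)_+$ and $y(t)=\int w$. Then $y$ is locally Lipschitz, $-y'(t)=\abs{\{u>t\}}$ almost everywhere, and
\begin{equation}\label{eqTail}
t^{q-1}y(t)\le\int_{\{u>t\}}u^q\to0\qquad\text{as }t\to\infty .
\end{equation}
By \eqref{eqAdditive} and \eqref{eqWeak} with $\varphi=w$,
\[
(S\norm{w}_q)^s\le\T(w)+\V(w)\le\int u^{q-1}w\le2^{q-1}\bigl(\norm{w}_q^q+t^{q-1}y\bigr).
\]
Since $s<q$ and $\norm{w}_q\to0$, we get $\norm{w}_q^s\le Ct^{q-1}y$ for large $t$. Together with H\"older's inequality $y\le\norm{w}_q(-y')^{1-1/q}$, this gives
\[
-y'\ge c\,t^{-q/s}y^{1-\nu},\qquad\nu=\frac{q-s}{s(q-1)}\in(0,1).
\]
If $u$ were unbounded, $y$ would never vanish. Integrating $-(y^\nu)'\ge c\,t^{-q/s}$ over $(t,\infty)$ would then give $y(t)\ge c\,t^{1-q}$ for large $t$, contradicting \eqref{eqTail}.
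\end{proofclaim}

The rest is linear elliptic theory \cite[chapters 3, 4, 6 and 9]{GT}. Let $W=I_\alpha*u^p$. Since $\int Wu^p=\V(u)<\infty$, the function $W$ is finite at some point, so $\int u(x)^p(1+\abs{x})^{\alpha-N}\dif x<\infty$. Hence, if $\eta\in C_c^\infty(\R^N)$ equals $1$ on an open ball, $I_\alpha*((1-\eta)u^p)$ is smooth in that ball. The remaining part $I_\alpha*(\eta u^p)$ inherits boundedness and $C^{k,\beta}$--regularity from $\eta u^p$, because $I_\alpha$ is locally integrable.

Thus $\Delta u=Wu^{p-1}-u^{q-1}$ is locally bounded, which gives $u\in C^1(\R^N)$. Then $\Delta u$ is locally H\"older continuous, and $u\in C^2(\R^N)$ by Schauder's theorem. On the open set $\{u>0\}$, for $\beta\in(0,1)$, if $u\in C^{k,\beta}_\loc$ then $\Delta u\in C^{k,\beta}_\loc$ and so $u\in C^{k+2,\beta}_\loc$. Therefore $u$ is smooth there. Finally, when $p\ge2$ we have $-\Delta u+(Wu^{p-2})u\ge0$ with a nonnegative, locally bounded coefficient, and the strong maximum principle gives $u>0$ on $\R^N$.
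\end{proof}

\end{document}
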